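\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
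\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\BC}{BC}

\begin{document}

\title[$C^*$-Extreme Maps and the Modular Group]{On $C^*$-Extreme Maps
into a Finite von Neumann Algebra and the Modular Group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\fA$ be a unital $C^*$-algebra and $\cB$ a finite von Neumann
algebra with separable predual. We determine all $C^*$-extreme points
of the set of unital completely positive maps from $\fA$ to $\cB$.
Such a map is the compression of a representation $\pi$ by a finite
projection $P$, and $P$ defines a state on the relative commutant of
$\pi$. We show that the map is $C^*$-extreme if and only if the range
of $P$ is invariant under the analytic algebra of the modular group of
this state. Equivalently, $P=\chi_{[1,\infty)}(h)$ for a positive
operator $h$ whose imaginary powers implement a flow on the relative
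commutant. The cases known before were $\cB=M_n$, due to Farenick and
Zhou, and $\fA$ commutative, due to Giannakis, Montgomery and Russell.
The proof uses the recent solution of Connes' bicentralizer problem.
Every factor with separable predual occurs as the relative commutant,
and the factors of type III give $C^*$-extreme maps which have no
analog among matrix-valued maps.
\end{abstract}

\maketitle

In $C^*$-convexity, which goes back to Loebl and Paulsen \cite{LP},
the weights of a convex combination are operators. Farenick and Morenz
\cite{FM} brought this notion to unital completely positive maps and
began the search for the $C^*$-extreme ones. For maps into $M_n$ the
search was completed by Farenick and Zhou \cite{FZ}: the
$C^*$-extreme maps are the direct sums of nested compressions of
inequivalent irreducible representations. In infinite dimensions the
known descriptions restrict either the domain or the map. A
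$C^*$-extreme map on $C(X)$ is multiplicative if its values are compact
perturbations of scalars, by a theorem of Gregg \cite{Gregg}, or if $X$
is countable, by a theorem of Banerjee, Bhat and Kumar \cite{BBK}.
Bhat and Kumar \cite{BK} decided which direct sums of pure maps are
$C^*$-extreme. Recently Giannakis, Montgomery and Russell \cite{GMR}
replaced $M_n$ by a finite von Neumann algebra $\cB$, from which the
coefficients are also taken, and proved that the $C^*$-extreme maps
from $C(X)$ to $\cB$ are the $*$-homomorphisms.

Here we find all $C^*$-extreme maps from an arbitrary unital
$C^*$-algebra into a finite von Neumann algebra with separable
predual. Although the range carries a trace, the answer is expressed
through modular theory. Theorem~\ref{nec} gives a necessary
condition: in the Stinespring dilation, the original Hilbert space is
invariant under the analytic algebra of a modular group canonically
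attached to the map. Theorem~\ref{main} shows that this condition is
also sufficient, and that it exhibits the map as the compression of a
representation by a spectral projection. For a domain of type~I these
maps are continuous versions of the nested compressions of Farenick
and Zhou (Corollary~\ref{nested}). For other domains there are more.
Example~\ref{core} gives a $C^*$-extreme map from the CAR algebra into
the hyperfinite II$_1$ factor which is indecomposable but not pure.
The proof of necessity uses the theorem of Houdayer and Marrakchi
\cite{HM} that factors of type III$_1$ have trivial bicentralizer.
The trace is needed at every stage, and we do not settle the
corresponding problem for maps into the algebra of all operators on an
infinite dimensional Hilbert space.

In what follows, $\fA$ is a unital $C^*$-algebra and $\cB$ is a von
Neumann algebra on a Hilbert space $\cH$, with separable predual and a
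faithful normal tracial state $\tau$. We write $[x,\zeta]=x\zeta-\zeta
x$ whenever both products make sense.

\begin{definition}
The \emph{generalized state space} $S_\cB(\fA)$ is the set of unital
completely positive maps from $\fA$ to $\cB$. Two of its elements
$\phi,\psi$ are \emph{unitarily equivalent} if
$\psi(\cdot)=v^*\phi(\cdot)v$ for a unitary $v\in\cB$.
\end{definition}

\begin{definition}
An expression $\phi(\cdot)=\sum_{j=1}^n t_j^*\psi_j(\cdot)t_j$, in
which $\psi_j\in S_\cB(\fA)$ and the $t_j$ are invertible elements of
$\cB$ with $\sum_j t_j^*t_j=1$, is a \emph{proper $C^*$-convex
combination}. The map $\phi$ is \emph{$C^*$-extreme} if in every such
expression all the $\psi_j$ are unitarily equivalent to $\phi$.
\end{definition}

For $\cB=M_n$ this is the definition of \cite{FM}. In \cite{GMR} these
maps are called $\cB$-extreme.

We first describe the dilation of a map $\phi\in S_\cB(\fA)$, as in
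\cite{GMR}. Let $\pi$ be the minimal Stinespring representation of
$\phi$, acting on $\cH_\pi\supseteq\cH$, and let $P$ be the projection
onto $\cH$. By \cite[Theorem 1.3.1]{Arv69}, the formula
$\rho(b')\pi(a)\zeta=\pi(a)b'\zeta$, for $\zeta\in\cH$, defines a normal
representation $\rho$ of $\cB'$ on $\cH_\pi$. Put
\[
\cN=\rho(\cB')',\qquad \cM=\pi(\fA)'\cap\cN .
\]
Then $\cN$ contains $\pi(\fA)$ and $P$, the corner $P\cN P$ is $\cB$,
and $\phi(a)=P\pi(a)P$. By minimality, $P$ has central support $1$ in
$\cN$. Hence $\tau$ extends uniquely to a faithful normal semifinite
trace $\Tr$ on $\cN$. We write $\|\cdot\|_2$ for the norm of
$L^2(\cN,\Tr)$, and $P^\perp=1-P$. Minimality also shows that an
element $x\in\cM$ with $xP=0$ is zero. Therefore
\[
\omega(x)=\Tr(PxP),\qquad x\in\cM,
\]
is a faithful normal state on $\cM$. Its modular group will be denoted
by $\sigma$. The role of $\cM$ is explained by Arveson's
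Radon--Nikodym theorem.

\begin{proposition}\label{RN}
\cite[Theorem 1.4.2]{Arv69}, \cite{GMR}
The assignment $w\mapsto Pw\pi(\cdot)P$ is injective on $\cM$. It
carries $\{w\in\cM:0\le w\le1\}$ onto the set of completely positive
maps $\psi:\fA\to\cB$ for which $\phi-\psi$ is completely positive.
\end{proposition}

We will use the following facts about the pair $(\cM,\omega)$.

\textbf{(1)} Let $L^2(\cM)$ be the standard $\cM$-bimodule
\cite{Tak}, with its conjugation $J$, so that $J(x\zeta
y)=y^*(J\zeta)x^*$. Let $\xi=J\xi$ be the cyclic and separating vector
representing $\omega$, and $\Delta$ its modular operator. For
$x\in\cM$ we have $\sigma_t(x)\xi=\Delta^{it}x\xi$, $\xi
x=\Delta^{1/2}x\xi$, $\|[x^*,\xi]\|=\|[x,\xi]\|$, and
\begin{equation}\label{norms}
\|xP\|_2=\|x\xi\|,\qquad \|Px\|_2=\|x^*\xi\|=\|\Delta^{1/2}x\xi\| .
\end{equation}
The \emph{centralizer} $\cM_\omega=\{x:[x,\xi]=0\}$ is the fixed point
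algebra of $\sigma$. It contains the center of $\cM$.

\textbf{(2)} A \emph{flow} on $\cM$ is a pointwise weak$^*$ continuous
one-parameter group of $*$-automorphisms. If a flow $\alpha$ preserves
$\omega$, there is a spectral measure $e_\alpha$ on $L^2(\cM)$ with
$\alpha_t(x)\xi=\int e^{ist}\,de_\alpha(s)\,x\xi$. Thus $e_\sigma$ is
the spectral measure of $\log\Delta$. For an interval $I\subseteq\R$
of any kind, put
\[
\cM^\alpha(I)=\{x\in\cM: e_\alpha(I)x\xi=x\xi\}.
\]
The \emph{analytic algebra} of $\alpha$ is
$H^\infty(\alpha)=\cM^\alpha[0,\infty)$. Its intersection with its
adjoint is the fixed point algebra $\cM^\alpha$. We take the following
from the theory of spectral subspaces \cite{Arv74}, \cite{LM}.
\begin{enumerate}[(a)]
\item $\cM^\alpha(I)\xi$ is dense in $\ran e_\alpha(I)$. Each element
of $\cM^\alpha(I)$ is a bounded strong limit of elements of the spaces
$\cM^\alpha(I_0)$, with $I_0\subseteq I$ compact.
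\item $\cM^\alpha(I)^*=\cM^\alpha(-I)$. Multiplication by an element
of $\cM^\alpha(I)$, on either side, carries $\ran e_\alpha(I')$ into
$\ran e_\alpha(I+I')$. In particular
$\cM^\alpha(I)\cM^\alpha(I')\subseteq\cM^\alpha(I+I')$.
\item The $\omega$-preserving conditional expectation $\Phi_\alpha$
onto $\cM^\alpha$ sends each $x$ into the weak$^*$ closed convex hull
of its orbit. The sum
$\cM^\alpha(-\infty,0)+\cM^\alpha+\cM^\alpha(0,\infty)$ is weak$^*$
dense in $\cM$.
\item Let $\cM$ act normally on a Hilbert space, and let $k$ be a
self-adjoint operator on that space. Then $e^{itk}$ implements
$\alpha_t$ for all $t$ if and only if $\cM^\alpha[r,\infty)$ carries
$\ran\chi_{[s,\infty)}(k)$ into $\ran\chi_{[r+s,\infty)}(k)$ for all
$r,s\in\R$.
\end{enumerate}

\textbf{(3)} Let $\cU_\delta$ be the set of unitaries $u\in\cM$ with
$\|[u,\xi]\|\le\delta$. The \emph{bicentralizer} $\BC(\cM,\omega)$ is
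the von Neumann algebra of those $x\in\cM$ for which $[x,u_n]\to0$
strongly whenever $u_n\in\cU_{\delta_n}$ and $\delta_n\to0$; see
\cite{Haa87}. Suppose that $\cM$ has separable predual. Then
\begin{equation}\label{bicentralizer}
\BC(\cM,\omega)\subseteq\cM_\omega .
\end{equation}
Moreover, let $E$ be the $\omega$-preserving conditional expectation
onto $\BC(\cM,\omega)$. There is a net of finitely supported
probability measures $\nu_i$ on $\cU_{\delta_i}$, with $\delta_i\to0$,
such that
\begin{equation}\label{average}
\lim_i\int uxu^*\,d\nu_i(u)=\lim_i\int u^*xu\,d\nu_i(u)=E(x)
\end{equation}
in the weak$^*$ topology, for every $x\in\cM$. For factors,
\eqref{bicentralizer} is known, and \eqref{average} is a form of
\cite[Proposition 1.3]{Haa87}. We include the deduction of the
statements just made.

\begin{proof}
A factor of type III$_1$ has trivial bicentralizer
\cite[Theorem C]{HM}. For any other factor,
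\cite[Theorem E(2)]{Mar} shows that the bicentralizer lies in the
algebra generated by the center of the continuous core and the
unitaries implementing the modular group, so it is fixed by the
modular group. Thus \eqref{bicentralizer} holds for factors.

In general, take the central decomposition
$(\cM,\omega)=\int^\oplus(\cM_y,\omega_y)\,dy$ over a probability
space. Choose unitaries $v_k\in\cM$ such that $(v_{k,y})_k$ is
strongly dense in the unitary group of $\cM_y$ for almost every $y$.
Let $x\in\cM\setminus\cM_\omega$. Then
$x_y\notin\BC(\cM_y,\omega_y)$ on a set of positive measure. So there
are $\varepsilon>0$ and a set $Y$ of positive measure such that, for
all $y\in Y$ and $n\ge1$, some $k$ satisfies
\[
\|[v_{k,y},\xi_y]\|<1/n,\qquad \|[x_y,v_{k,y}]\xi_y\|>\varepsilon .
\]
Let $u_{n,y}=v_{k,y}$ for the least such $k$, and $u_{n,y}=1$ for
$y\notin Y$. Then $u_n\in\cU_{1/n}$ and $[x,u_n]\xi\not\to0$. Hence
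$x\notin\BC(\cM,\omega)$.

For \eqref{average}, let $\Ad u$ be the operator $\zeta\mapsto u\zeta
u^*$ on $L^2(\cM)$. Let $\mathcal S$ be the intersection over
$\delta>0$ of the weak operator closed convex hulls of
$\Ad\cU_\delta$. Since $\cU_\delta\cU_\delta\subseteq\cU_{2\delta}$,
this is a closed convex semigroup of contractions. By the
Alaoglu--Birkhoff ergodic theorem it contains the orthogonal projection
$e$ onto its fixed vectors. Choose $\nu_i$, invariant under $u\mapsto
u^*$, with $\int\Ad u\,d\nu_i\to e$ weakly. For $u\in\cU_\delta$ we
have $\|uxu^*\xi-u(x\xi)u^*\|\le\delta\|x\|$. Hence the limits in
\eqref{average} exist and equal an element $E'(x)\in\cM$ with
$E'(x)\xi=ex\xi$. If $u_n\in\cU_{\delta_n}$ and $\delta_n\to0$, every
weak cluster point of $(\Ad u_n^*)$ lies in $\mathcal S$. So
$u_n^*(ex\xi)u_n\to ex\xi$ weakly, and therefore in norm. It follows
that $E'(x)\in\BC(\cM,\omega)$. The positive map $E'$ preserves
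$\omega$ and fixes the bicentralizer pointwise, so $E'=E$.
\end{proof}

We turn to the necessary condition. \emph{In
Lemmas~\ref{factor}--\ref{orthogonal} the map $\phi$ is assumed to be
$C^*$-extreme.} Put
\[
\cA=\{x\in\cM:x\cH\subseteq\cH\},\qquad
\cG=\{g\in\cM:g\text{ is invertible and }g\cH=\cH\},
\]
and let $\cD=\cA\cap\cA^*$, the algebra of elements of $\cM$ which
commute with $P$. Our aim is to show that $\cA=H^\infty(\sigma)$. The
first lemma is essentially known \cite{FZ}, \cite{BK}, \cite{GMR}.

\begin{lemma}\label{factor}
Every positive invertible $w\in\cM$ equals $g^*g$ for some $g\in\cG$,
which is unique up to left multiplication by a unitary of $\cD$. The
map $x\mapsto PxP$ is injective on $\cM$, and $\cM$ has separable
predual.
\end{lemma}

\begin{proof}
We may assume $w\le\frac12$. The maps $Pw\pi(\cdot)P$ and
$P(1-w)\pi(\cdot)P$ add up to $\phi$ and take invertible values at
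$1$, so they are the two terms of a proper $C^*$-convex combination.
Hence $Pw\pi(\cdot)P=z^*\phi(\cdot)z$ for an invertible $z\in\cB$. The
formula $g\pi(a)\zeta=\pi(a)z\zeta$, for $\zeta\in\cH$, then defines an
operator with $g^*g=w$. It has dense range, commutes with $\pi(\fA)$
and $\rho(\cB')$, and maps $\cH$ onto $\cH$. So $g\in\cG$. If $g_1$ is
another solution, then $g_1g^{-1}$ is a unitary which maps $\cH$ onto
$\cH$.

Let $x\in\cM$ be a self-adjoint contraction with $PxP=0$. Then $\phi$
is the midpoint of the maps $\psi_\pm=P(1\pm x)\pi(\cdot)P\in
S_\cB(\fA)$. These are unitarily equivalent to $\phi$, so
$\|\psi_\pm(a)\|_2=\|\phi(a)\|_2$ for every $a$. The parallelogram law
gives $\psi_+=\psi_-$, and so $x=0$. Thus the normal map $x\mapsto
PxP$ is injective, and its preadjoint maps $\cB_*$ onto a dense
subspace of $\cM_*$.
\end{proof}

The factorization is automatically continuous at the identity. The
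proof is a category argument in the spirit of Effros \cite{Eff}.

\begin{lemma}\label{continuous}
If $g_n\in\cG$ and $\|g_n^*g_n-1\|\to0$, there are unitaries
$v_n\in\cD$ such that $v_ng_n\to1$ strongly.
\end{lemma}

\begin{proof}
The set $\cW=\{w\in\cM:\frac12\le w\le2\}$ is completely metrizable in
the strong topology. For $w\in\cW$, let
\[
O(w)=\{g\xi:g\in\cG,\ g^*g=w\}.
\]
This is a single orbit of the unitary group of $\cD$. We claim that
$w\mapsto\dist(\zeta,O(w))$ is lower semicontinuous for each $\zeta\in
L^2(\cM)$.

Let $w_n\to w$ in $\cW$, and let $f_n\in\cG$ satisfy $f_n^*f_n=w_n$
and $\|f_n\xi-\zeta\|\to r$. Passing to a subsequence, assume that
$f_n\to f$ weak$^*$. Then $f\in\cA$ and $f^*f\le w$. The operators
$f_nw_n^{-1}=(f_n^{-1})^*$ lie in $\cA^*$ and converge weak$^*$ to
$fw^{-1}$. Write $w=g^*g$ with $g\in\cG$. Then
\[
d=fg^{-1}=(fw^{-1})g^*
\]
is a contraction in $\cA\cap\cA^*=\cD$, and
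$r^2=\omega(w)+\|\zeta\|^2-2\re\langle dg\xi,\zeta\rangle$. Since $d$
lies in the closed convex hull of the unitaries of $\cD$, it follows
that $r\ge\dist(\zeta,O(w))$. This proves the claim.

Let $(\zeta_j)$ be dense in $L^2(\cM)$. For each $k$, the closed sets
$\{w:\dist(\zeta_j,O(w))\le1/k\}$ cover $\cW$. By Baire's theorem the
union of their interiors is dense, and some $w_0$ belongs to this union
for every $k$. Write $w_0=g_0^*g_0$ with $g_0\in\cG$. Then
\begin{equation}\label{point}
\dist(g_0\xi,O(w))\to0\quad\text{as } w\to w_0\text{ in }\cW .
\end{equation}

It remains to move from $w_0$ to $1$. The operator
$w_k=(1-\frac1k)w_0+\frac1k$ lies between $\frac12+\frac1{2k}$ and
$2-\frac1k$. By \eqref{point} there are $f_k\in\cG$ with
$f_k^*f_k=w_k$ and $f_k\xi\to g_0\xi$. Choose $k(n)\to\infty$ so slowly
that $4k(n)\|g_n^*g_n-1\|\le1$ for large $n$. Then
$f_{k(n)}^*g_n^*g_nf_{k(n)}$ eventually lies in $\cW$ and tends to
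$w_0$. By \eqref{point} there are unitaries $v_n\in\cD$ with
$v_ng_nf_{k(n)}\xi\to g_0\xi$. Hence $(v_ng_n-1)g_0\xi\to0$. The
vector $g_0\xi$ is separating, so the bounded sequence $v_ng_n$ tends
strongly to $1$.
\end{proof}

The trace now relates $P$ to the asymptotic centralizer of $\omega$.

\begin{lemma}\label{central}
If $(x_n)$ is a bounded sequence in $\cM$ and $\|[x_n,\xi]\|\to0$, then
$\|[x_n,P]\|_2\to0$. In particular, $\cM_\omega\subseteq\cD$.
\end{lemma}

\begin{proof}
We may assume that the $x_n$ are self-adjoint contractions. Let $x$ be
such an element, let $0<t\le\frac12$, and put $c=1+tx$. The projection
onto $c\cH$ is
\[
Q=cP(Pc^2P)^{-1}Pc=P+t(P^\perp xP+PxP^\perp)+O(t^2),
\]
where the inverse is taken in $\cB$. Every term of the expansion
contains a factor $P$, and $\Tr(P)=1$. So the error is $O(t^2)$ in
both the trace norm and $\|\cdot\|_2$, with absolute constants. Hence
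\begin{equation}\label{first}
\Tr((Q-P)x)=t\|[x,P]\|_2^2+O(t^2).
\end{equation}

Take any $g\in\cG$ with $g^*g=c^2$. The unitary $u=gc^{-1}\in\cM$ maps
$c\cH$ onto $\cH$. Therefore $Q-P=u^*[P,u]$ and $\|[P,u]\|_2=O(t)$.
With $y=x(u^*-1)$ we obtain
\begin{equation}\label{second}
\Tr((Q-P)x)=\omega(ux)-\omega(xu)+\Tr(y[P,u]).
\end{equation}
Since $\langle u\xi x,\xi\rangle=\langle u\xi,\xi x\rangle$, we have
$|\omega(ux)-\omega(xu)|\le2\|[x,\xi]\|$. Since
$[P,u]=P[P,u]+[P,u]P$, we have
\[
|\Tr(y[P,u])|\le(\|yP\|_2+\|Py\|_2)\,\|[P,u]\|_2 .
\]
By \eqref{norms}, $\|yP\|_2\le\|(u^*-1)\xi\|=\|(u-1)\xi\|$ and
\[
\|Py\|_2=\|(u-1)x\xi\|\le\|(u-1)\xi\|+2\|[x,\xi]\| .
\]
Comparing \eqref{first} with \eqref{second} gives an absolute constant
$C$ such that
\[
\|[x,P]\|_2^2\le C\bigl(t+\|(u-1)\xi\|+t^{-1}\|[x,\xi]\|\bigr).
\]
Apply this to $x_n$, with $t_n\to0$ chosen so that
$t_n^{-1}\|[x_n,\xi]\|\to0$. By Lemma~\ref{continuous} the
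corresponding $g_n$ can be chosen to tend strongly to $1$. Then
$\|(u_n-1)\xi\|\to0$, and the result follows.
\end{proof}

We will need to apply this to unbounded sequences, and for that we
need a linear estimate. It holds for vectors arbitrarily close to $P$.
(A passage between bounded and Hilbert space estimates also occurs in
the approach to the bicentralizer problem in \cite{OAI}.)

\begin{lemma}\label{lipschitz}
For every $\varepsilon>0$ there are $\eta\in L^2(\cN)$ and a constant
$C_\eta$ such that $\|P-\eta\|_2\le\varepsilon$ and
\[
\|[y,\eta]\|_2\le C_\eta\|[y,\xi]\|\quad\text{for every }y\in\cM .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{central} there is a constant $C$ such that
$\|[u,P]\|_2^2\le2\varepsilon^2+C\|[u,\xi]\|^2$ for all unitaries
$u\in\cM$. Let $\Ad u$ act on $L^2(\cN)\oplus L^2(\cM)$. As $P$ and
$\xi$ are unit vectors, the inequality says that
\begin{equation}\label{affine}
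\re\langle(1-\Theta)P,P\rangle\le
\varepsilon^2+C\re\langle(1-\Theta)\xi,\xi\rangle
\end{equation}
for $\Theta=\Ad u$. So \eqref{affine} holds on the norm closed convex
hull of the operators $\Ad u$. This hull is closed under products.

Let $Y=(y_1,\dots,y_m)$ be a finite family of self-adjoint elements of
$\cM$. The operators $\ad y_j=[y_j,\cdot\,]$ are bounded and
self-adjoint. Put $\Lambda=\sum_j(\ad y_j)^2$. For $t>0$,
\[
\frac1{2m}\sum_{j,\pm}\Ad\exp\bigl(\pm i(2mt/n)^{1/2}y_j\bigr)
=1-\frac tn\Lambda+O(n^{-2})\qquad(n\to\infty).
\]
The $n$th powers of these operators converge in norm to
$e^{-t\Lambda}$. Hence \eqref{affine} holds for $e^{-t\Lambda}$, and
then for $(1+\Lambda)^{-1}=\int_0^\infty e^{-t}e^{-t\Lambda}\,dt$.
Consequently
\[
\langle\Lambda(1+\Lambda)^{-1}P,P\rangle
\le\varepsilon^2+C\langle\Lambda\xi,\xi\rangle .
\]
For $\eta=(1+\Lambda)^{-1}P$ the left side equals
$\|P-\eta\|_2^2+\langle\Lambda\eta,\eta\rangle$. So the function
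\[
F_Y(\eta)=\|P-\eta\|_2^2+
\sum_j\bigl(\|[y_j,\eta]\|_2^2-C\|[y_j,\xi]\|^2\bigr)
\]
has minimum at most $\varepsilon^2$ on the unit ball of $L^2(\cN)$.

Each $F_Y$ is convex and weakly lower semicontinuous, and the ball is
weakly compact. A convex combination of functions $F_Y$ is again of
this form, as one sees by rescaling and concatenating the families.
By the minimax theorem \cite{Fan}, a single $\eta$ satisfies
$F_Y(\eta)\le\varepsilon^2$ for all $Y$. The family $Y=(0)$ gives
$\|P-\eta\|_2\le\varepsilon$. The family $Y=(sy)$, with $s\to\infty$,
gives $\|[y,\eta]\|_2^2\le C\|[y,\xi]\|^2$ for self-adjoint $y$.
Passing to real and imaginary parts, we may take $C_\eta=2\sqrt C$.
\end{proof}

The next lemma is the one place where the bicentralizer is used. As in
the proof of the Weyl--von Neumann theorem, we cut a spectral interval
into $m$ pieces and find $m$ orthogonal errors of size $1/m$.

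\begin{lemma}\label{orthogonal}
Let $I$ and $I'$ be disjoint intervals, with $I$ bounded and of
positive length. If $a\in\cM^\sigma(I)$ and $b\in\cM^\sigma(I')$, then
$\langle Pb,aP\rangle=0$ in $L^2(\cN)$.
\end{lemma}

\begin{proof}
It is enough to prove $\langle\eta b,aP\rangle=0$ for each vector
$\eta$ supplied by Lemma~\ref{lipschitz}. Divide $I$ into $m$ disjoint
intervals $I_1,\dots,I_m$ of equal length. Choose
$a_j\in\cM^\sigma(I_j)$ such that $a'=\sum_ja_j$ satisfies
$\|(a-a')\xi\|\le1/m$. Let $E$ and $\nu_i$ be as in \textbf{(3)}. For
$\kappa>0$ put
\[
c_j=E(a_j^*a_j),\qquad z_j=a_j(c_j+\kappa)^{-1/2}.
\]
By \eqref{bicentralizer}, $c_j\in\cM_\omega$, so
$z_j\in\cM^\sigma(I_j)$. Also by \eqref{bicentralizer}, $E$ vanishes on
$\cM^\sigma(I'')$ for every interval $I''$ not containing $0$. Hence
\begin{equation}\label{gram}
E(z_j^*z_j)\le1,\qquad E(z_j^*b)=0,\qquad
E(z_j^*z_k)=E(z_j^*a_k)=0\quad(j\ne k).
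\end{equation}
For a unitary $u\in\cM$, define
\[
y_u=\sum_{j=1}^m z_juz_j^* .
\]

We first show that on average $y_u$ nearly commutes with $\xi$. Pick
$s_j\in I_j$, and put $\lambda_j=e^{s_j/2}$ and
\[
\zeta_j=\xi z_j-\lambda_jz_j\xi=(\Delta^{1/2}-\lambda_j)z_j\xi .
\]
Since $\|z_j\xi\|\le1$, we have $\|\zeta_j\|\le C_I/m$, where $C_I$
depends only on $I$. Using $J\zeta_j=z_j^*\xi-\lambda_j\xi z_j^*$, we
find
\[
[y_u,\xi]=\sum_jz_ju\,J\zeta_j-J\Bigl(\sum_jz_ju^*J\zeta_j\Bigr)
+\sum_j\lambda_jz_j[u,\xi]z_j^* .
\]
The last sum tends to zero uniformly on $\cU_\delta$ as $\delta\to0$.
By \eqref{average} and \eqref{gram},
\[
\lim_i\int\Bigl\|\sum_jz_ju\,J\zeta_j\Bigr\|^2d\nu_i
=\sum_{j,k}\langle E(z_k^*z_j)J\zeta_j,J\zeta_k\rangle
\le\sum_j\|\zeta_j\|^2\le\frac{C_I^2}m,
\]
and the same holds with $u^*$ in place of $u$. Therefore
\begin{equation}\label{small}
\limsup_i\int\|[y_u,\eta]\|_2\,d\nu_i\le2C_\eta C_I\,m^{-1/2}.
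\end{equation}

Next we average $\langle[y_u,\eta]b,a'uP\rangle$. Its first term is
\[
\langle y_u\eta b,a'uP\rangle
=\sum_j\langle(u^*a'^*z_ju)z_j^*\eta b,P\rangle .
\]
The averages of this converge to $\langle\eta b,a''P\rangle$, where
\[
a''=\sum_jz_jE(z_j^*a')=\sum_ja_j(c_j+\kappa)^{-1}c_j .
\]
By Lemma~\ref{central}, $\|[u,P]\|_2\to0$ uniformly on $\cU_\delta$ as
$\delta\to0$. So in the second term we may replace $uP$ by $Pu$, which
gives
\[
\langle\eta y_ub,a'Pu\rangle
=\sum_j\langle\eta z_j(uz_j^*bu^*),a'P\rangle .
\]
The averages of this converge to zero, because $E(z_j^*b)=0$. The same
replacement shows that $\|a'uP\|_2\to\|a'\xi\|$ uniformly. Together
with \eqref{small}, these limits yield
\[
|\langle\eta b,a''P\rangle|\le
2C_\eta C_I\,m^{-1/2}\,\|b\|\,(\|a\xi\|+1).
\]
Finally,
$\|(a'-a'')P\|_2^2=\sum_j\omega(\kappa^2c_j(c_j+\kappa)^{-2})\le
m\kappa$ and $\|(a-a')P\|_2\le1/m$. Let $\kappa\to0$ and then
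$m\to\infty$.
\end{proof}

The necessary condition now follows quickly.

\begin{theorem}\label{nec}
If $\phi\in S_\cB(\fA)$ is $C^*$-extreme, then
\[
\{x\in\cM:x\cH\subseteq\cH\}=H^\infty(\sigma).
\]
\end{theorem}

\begin{proof}
By \eqref{norms} there is an operator $0\le S\le1$ on $L^2(\cM)$ with
\[
\langle Sx\xi,y\xi\rangle=\langle PxP,PyP\rangle=\langle Px,yP\rangle,
\qquad x,y\in\cM .
\]
Lemma~\ref{orthogonal} and \textbf{(2)}(a) give
$e_\sigma(I)S(1-e_\sigma(I))=0$ for every bounded open interval $I$.
So $S$ commutes with $e_\sigma$.

Let $s>0$. For $x\in\cM^\sigma(-\infty,-s]$ we have
\[
\langle Sx\xi,x\xi\rangle\le\|Px\|_2^2=\|\Delta^{1/2}x\xi\|^2
\le e^{-s}\|x\xi\|^2 .
\]
Thus $S\le e^{-s}$ on the reducing subspace $\ran
e_\sigma(-\infty,-s]$, which is therefore orthogonal to $\ker(1-S)$.
If $x\in\cA$, then $\langle(1-S)x\xi,x\xi\rangle=\|P^\perp
xP\|_2^2=0$, so $x\xi\in\ker(1-S)$. This proves $\cA\subseteq
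H^\infty(\sigma)$.

Conversely, let $f$ be invertible in the Banach algebra
$H^\infty(\sigma)$, and choose $g\in\cG$ with $g^*g=f^*f$. The unitary
$fg^{-1}$ and its inverse both belong to $H^\infty(\sigma)$. Hence
$fg^{-1}\in\cM_\omega\subseteq\cD$, and $f\in\cA$. A unital Banach
algebra is spanned by its invertible elements, so
$H^\infty(\sigma)\subseteq\cA$.
\end{proof}

For a commutative domain this recovers the theorem of Giannakis,
Montgomery and Russell, whose direct proof does not need separability.

\begin{corollary}\cite{GMR}
If $\fA$ is commutative, every $C^*$-extreme map in $S_\cB(\fA)$ is a
$*$-homomorphism.
\end{corollary}

\begin{proof}
The algebra $\pi(\fA)$ lies in the center of $\cM$, hence in
$\cM_\omega$. So it commutes with $P$.
\end{proof}

To pass from the invariance in Theorem~\ref{nec} to a description of
$P$, we need a small estimate. From here on, $\phi$ is an arbitrary
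element of $S_\cB(\fA)$.

\begin{lemma}\label{support}
Let $Q\in\cN$ be a projection such that the weight
$\vartheta(x)=\Tr(QxQ)$ on $\cM$ is $\sigma$-invariant. Let $I$ be an
interval and $c>0$, and suppose that $\vartheta(xx^*)\le c\,\omega(xx^*)$
for all $x\in\cM^\sigma(I)$. Then there is a projection
$p\in\cM_\omega$ such that $\vartheta(p)\le c$ and $px=x$ for all
$x\in\cM^\sigma(I)$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the cone of finite sums of elements
$\Phi_\sigma(xx^*)$ with $x\in\cM^\sigma(I)$. The weight $\vartheta$ is
weak$^*$ lower semicontinuous, so \textbf{(2)}(c) gives
$\vartheta\le c\,\omega$ on $\mathcal C$. The cone is invariant under
$y\mapsto dyd^*$ for $d\in\cM_\omega$, so with $y$ it contains
$y(1+y)^{-1}$. As $y$ increases through $\mathcal C$, these elements
increase to the join $p$ of the supports of the elements of
$\mathcal C$. Hence $\vartheta(p)\le c$. Since $\Phi_\sigma$ is
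faithful, $(1-p)x=0$ for $x\in\cM^\sigma(I)$.
\end{proof}

We can now state the characterization. For a positive self-adjoint
operator $h$, we define $h^{it}$ to be zero on $\ker h$.

\begin{theorem}\label{main}
Let $\fA$ be a unital $C^*$-algebra, $\cB$ a finite von Neumann algebra
with separable predual, and $\phi=P\pi(\cdot)P\in S_\cB(\fA)$. The
following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\phi$ is $C^*$-extreme.
\item The range of $P$ is invariant under $H^\infty(\sigma)$, where
$\sigma$ is the modular group of the state $\Tr(P\cdot P)$ on
$\cM=\pi(\fA)'\cap\cN$.
\item There are a flow $\alpha$ on $\cM$ and a positive self-adjoint
operator $h$ affiliated with $\cN$ such that
\[
P=\chi_{[1,\infty)}(h)\quad\text{and}\quad
h^{it}x=\alpha_t(x)h^{it}\quad\text{for all }x\in\cM,\ t\in\R .
\]
\end{enumerate}
When these hold, one can take $\alpha=\sigma$ in {\rm(iii)}.
\end{theorem}

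\begin{proof}
Theorem~\ref{nec} shows that (i) implies (ii).

Assume (ii). We build a spectral resolution from the invariant
subspace $\cH$, as in \cite{Arv74} and \cite{LM}, and then use the
trace to locate $P$ in it. For $s\in\R$, let $F_s\in\cN$ be the
projection onto the closed span of $\cM^\sigma(s,\infty)\cH$. By
\textbf{(2)}, $F_s=\bigvee_{r>s}F_r$, and $\cM^\sigma[r,\infty)$
carries $\ran F_s$ into $\ran F_{r+s}$. It follows that
\[
F_{-\infty}=\bigvee_sF_s\quad\text{and}\quad F_\infty=\bigwedge_sF_s
\]
commute with $\cM$. Put $F_{0-}=\bigwedge_{s<0}F_s$. By (ii), $F_0\le
P\le F_{0-}$, and $\cM_\omega$ commutes with $P$.

We claim that $F_\infty=0$. Take $Q=F_\infty$ in Lemma~\ref{support}.
Then $\vartheta$ is a normal trace on $\cM$ dominated by $\omega$. It is
$\sigma$-invariant, because $\sigma$ fixes the center. For
$x\in\cM^\sigma(s,\infty)$,
\[
\vartheta(xx^*)=\vartheta(x^*x)\le\omega(x^*x)\le e^{-s}\omega(xx^*).
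\]
The lemma gives a projection $p\ge F_s\ge F_\infty$ with
$\Tr(F_\infty)=\vartheta(p)\le e^{-s}$. Letting $s\to\infty$ proves the
claim.

There is therefore a positive self-adjoint operator $h$, affiliated
with $\cN$ and with support $F_{-\infty}$, such that
$\chi_{(e^s,\infty)}(h)=F_s$ for all $s$. Applying \textbf{(2)}(d) to
$\log h$ on $\ran F_{-\infty}$ gives $h^{it}x=\sigma_t(x)h^{it}$. Since
$\chi_{[1,\infty)}(h)=F_{0-}$, it remains to show that $Q=F_{0-}-P$ is
zero.

We have $Q\le\chi_{\{1\}}(h)$, so $h^{it}Q=Q$, and the weight
$\vartheta=\Tr(Q\cdot Q)$ is $\sigma$-invariant. Let $s>0$ and
$x\in\cM^\sigma(-s,0)$. By \textbf{(2)}(a) and (b), $x^*$ carries $\ran
F_{0-}$ into $\ran F_0\subseteq\cH$. Hence
\[
\vartheta(xx^*)+\omega(xx^*)=\|x^*F_{0-}\|_2^2\le\|Px^*\|_2^2
=\omega(x^*x)\le e^s\omega(xx^*).
\]
Lemma~\ref{support} gives a projection $p\in\cM_\omega$ with
$\vartheta(p)\le e^s-1$ and $(1-p)\cM^\sigma(-s,0)=0$. The equation
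$(1-p)P^\perp xP=0$ holds for $x\in\cM^\sigma(-s,0)$ and for $x\in
H^\infty(\sigma)$. By \eqref{norms} and \textbf{(2)}(a), it holds for
all $x\in\cM^\sigma(-s,\infty)$. So $(1-p)P^\perp F_{-s}=0$, which gives
$Q\le p$. Thus $\Tr(Q)\le e^s-1$ for every $s>0$, and $Q=0$. This
proves (iii) with $\alpha=\sigma$.

Now assume (iii). Each $h^{it}P$ is a unitary of $\cB$, so $\alpha$
preserves $\omega$. The support of $h$ commutes with $\cM$, and
\textbf{(2)}(d) shows that $\cH$ is invariant under $H^\infty(\alpha)$.
In particular $\cM^\alpha$ commutes with $P$, so $\omega$ is a trace on
$\cM^\alpha$.

Let $t^*\psi(\cdot)t$ be one term of a proper $C^*$-convex combination
equal to $\phi$. By Proposition~\ref{RN},
$t^*\psi(\cdot)t=Pw\pi(\cdot)P$ for some $w\in\cM$ with $0\le w\le1$.
Then $PwP=t^*t\ge\varepsilon P$ for some $\varepsilon>0$. We will
factor $w$ by the wandering vector method of Arveson \cite{Arv67}; the
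finiteness of $\cB$ will stand in for finiteness of $\cM$.

Put $H^2=\ran e_\alpha[0,\infty)$ and $H^2_0=\ran e_\alpha(0,\infty)$.
For $x\in H^\infty(\alpha)$ we have $xP=PxP$, so
\[
\langle wx\xi,x\xi\rangle=\Tr(Px^*PwPxP)\ge\varepsilon\|x\xi\|^2 .
\]
Thus $\langle w\,\cdot,\cdot\rangle$ is an equivalent inner product on
$H^2$, and there is a vector $\zeta_0\in\xi+H^2_0$ with $w\zeta_0\perp
H^2_0$. Consider the positive normal functional
\[
\mu(y)=\langle w\zeta_0y,\zeta_0\rangle,\qquad y\in\cM .
\]
By \textbf{(2)}(b) it vanishes on $\cM^\alpha(0,\infty)$, and so also
on the adjoint of that space. By \textbf{(2)}(c),
$\mu=\mu\circ\Phi_\alpha$. For $d\in\cM^\alpha$ we have
$\zeta_0d\in\xi d+H^2_0$, and both $w\zeta_0d$ and $\xi d$ are
orthogonal to $H^2_0$. Therefore
\[
\varepsilon\|\xi d\|^2\le\|w^{1/2}\zeta_0d\|^2\le\|w^{1/2}\xi d\|^2
\le\|\xi d\|^2 ;
\]
that is, $\varepsilon\omega\le\mu\le\omega$ on $\cM^\alpha$. So
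$\mu=\omega(k\,\cdot)$ on $\cM^\alpha$, for a positive invertible
$k\in\cM^\alpha$. The vector $\zeta=\zeta_0k^{-1/2}\in H^2$ satisfies
\[
w\zeta\perp H^2_0,\qquad
\langle w\zeta y,\zeta\rangle=\omega(y)\quad\text{for all }y\in\cM .
\]

The map $\xi y\mapsto w^{1/2}\zeta y$ is thus isometric. It commutes
with the right action of $\cM$, so it is an isometry $u\in\cM$. Put
$g=u^*w^{1/2}$. Then $g^*\xi=w\zeta\perp H^2_0$, so
$g^*\in\cM^\alpha(-\infty,0]$ and $g\in H^\infty(\alpha)$. Moreover
\[
g\zeta=\xi,\qquad (w-g^*g)\zeta=0 .
\]
The map $x\xi\mapsto xP$ extends to an isometry of $L^2(\cM)$ into
$L^2(\cN)$ which commutes with the left action of $\cM$ and carries
$H^2$ into $L^2(\cB)$. If $f\in L^2(\cB)$ is the image of $\zeta$,
then $gf=P$ and $(w-g^*g)f=0$. The first equation shows that the right
support of $f$ is $P$. As $\cB$ is finite, the left support of $f$ is
also $P$. The second equation now gives $(w-g^*g)P=0$, so $w=g^*g$.

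Finally, let $z=gP\in\cB$. Then
$t^*\psi(\cdot)t=Pg^*\pi(\cdot)gP=z^*\phi(\cdot)z$. The element
$v=zt^{-1}$ is an isometry in the finite algebra $\cB$, hence a
unitary, and $\psi(\cdot)=v^*\phi(\cdot)v$. So $\phi$ is
$C^*$-extreme.
\end{proof}

When $\cM$ is semifinite, the operator $h$ splits as a product.

\begin{corollary}\label{nested}
Suppose that $\fA$ is of type I, or that $\cB=M_n$, or that $\cM$ is
semifinite. Then $\phi$ is $C^*$-extreme if and only if
\[
P=\chi_{[1,\infty)}(kl)
\]
for positive self-adjoint operators $k$ and $l$, where $k$ is injective
and affiliated with $\cM$, and $l$ is affiliated with $\cM'\cap\cN$.
\end{corollary}

\begin{proof}
If $P$ has this form, then (iii) holds with $h$ the closure of $kl$
and $\alpha_t=\Ad k^{it}$. Conversely, let $\phi$ be $C^*$-extreme. We
first check that $\cM$ is semifinite in each case. If $\cB=M_n$, then
$\cM$ is finite dimensional by Lemma~\ref{factor}. Suppose that $\fA$
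is of type I, and let $\mathcal Z$ be the center of $\pi(\fA)''$. It
lies in the center of $\cM$, so it commutes with $P$ by
Lemma~\ref{central}. The algebra $\mathcal Z'\cap\cN$ contains
$\pi(\fA)$ and the finite projection $P$, which has central support
$1$ there; so it is semifinite. The type I algebra $\pi(\fA)''$ has its
center inside the center of $\mathcal Z'\cap\cN$. Hence its relative
commutant $\cM$ is isomorphic to the corner of $\mathcal Z'\cap\cN$ cut
out by an abelian projection of $\pi(\fA)''$ with central support $1$.
So $\cM$ is semifinite.

Let $k$ be the density of $\omega$ with respect to a faithful normal
semifinite trace on $\cM$, so that $\sigma_t=\Ad k^{it}$. Take $h$ as
in (iii), with $\alpha=\sigma$. Then $h^{it}$ commutes with every
$k^{is}$, and $k^{-it}h^{it}$ commutes with $\cM$. By Stone's theorem,
$k^{-it}h^{it}=l^{it}$ for a positive operator $l$ affiliated with
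$\cM'\cap\cN$.
\end{proof}

\begin{remark}\label{structure}
Corollary~\ref{nested} does not depend on \cite{HM}, since no factor of
type III$_1$ occurs in it. It says that over the spectral value
$\lambda$ of $k$, the map $\phi$ is the compression of $\pi$ by
$\chi_{[1/\lambda,\infty)}(l)$. These projections increase with
$\lambda$. If $\cB=M_n$, then $\pi=\bigoplus_i\pi_i\otimes1_{m_i}$ for
finitely many inequivalent irreducible representations $\pi_i$, with
$k=\bigoplus_i1\otimes k_i$ and $l=\bigoplus_il_i\otimes1$.
Diagonalizing the matrices $k_i$ writes $\phi$ as a direct sum of
nested compressions of the $\pi_i$. This is the theorem of Farenick and
Zhou \cite{FZ}.

For any $C^*$-extreme $\phi$, Theorem~\ref{nec} gives
$\cD=\cM_\omega$. By \cite[Theorem 1.3.1]{Arv69}, restriction to $\cH$
is an isomorphism of $\cD$ onto $\phi(\fA)'\cap\cB$. So the direct sum
decompositions of $\phi$ inside $\cB$ correspond to the projections in
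the centralizer of $\omega$.
\end{remark}

Our last example shows that nested compressions do not suffice in
general. Every factor with separable predual, together with any
faithful normal state, is the pair $(\cM,\omega)$ of a $C^*$-extreme
map into a II$_1$ factor.

\begin{example}\label{core}
Let $\cM_0$ be a factor with separable predual and $\omega_0$ a
faithful normal state on it. Let $\cR$ be the hyperfinite factor of
type III$_1$, with a faithful normal state $\omega_1$, and let $\fA$ be
a weak$^*$ dense copy of the CAR algebra in $\cR$. Let
\[
\cN=(\cM_0\mathbin{\bar\otimes}\cR)\rtimes\R
\]
be the crossed product by the modular group of
$\omega_0\otimes\omega_1$. It is a factor of type II$_\infty$, since
$\cM_0\mathbin{\bar\otimes}\cR$ is of type III$_1$. Write the
implementing unitaries as $h^{it}$, and put $P=\chi_{[1,\infty)}(h)$.
For the canonical trace \cite{Haa79}, \cite{Tak}, with respect to which
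$h$ is the density of the dual weight,
\[
\Tr(PxP)=(\omega_0\otimes\omega_1)(x)\int_1^\infty\frac{ds}{s^2}
=(\omega_0\otimes\omega_1)(x),
\qquad x\in\cM_0\mathbin{\bar\otimes}\cR .
\]
So $\cB=P\cN P$ is a II$_1$ factor, which we represent on
$\cH=PL^2(\cN)$. Define
\[
\phi:\fA\to\cB,\qquad\phi(a)=PaP .
\]

We claim that $\cR'\cap\cN=\cM_0$. Regard $\cN$ as the subalgebra of
$(\cM_0\rtimes\R)\mathbin{\bar\otimes}(\cR\rtimes\R)$ corresponding to
the diagonal subgroup of $\R^2$. The relative commutant theorem of
Connes and Takesaki \cite{CT} says that $\cR'\cap(\cR\rtimes\R)$
consists of scalars. So an element of $\cR'\cap\cN$ lies in
$(\cM_0\rtimes\R)\otimes1$. Denote the dual actions by $\theta$. Since
$\theta_s\otimes\theta_{-s}$ fixes $\cN$ pointwise, such an element is
fixed by $\theta$ and lies in $\cM_0$. This proves the claim.

The projection onto the closed span of $\cR\cH$ belongs to
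$\cR'\cap\cN=\cM_0$ and dominates $P$. As $\omega_0$ is faithful, it
equals $1$. Thus $L^2(\cN)$ carries the minimal dilation of $\phi$, and
$(\cM,\omega)=(\cM_0,\omega_0)$. Condition (iii) of Theorem~\ref{main}
holds by construction, so $\phi$ is $C^*$-extreme.

In particular, take $\cM_0=\cR$, and choose $\omega_0$ with trivial
centralizer, as is possible by \cite{MV}. Then $\cB$ is the hyperfinite
II$_1$ factor, and $\phi(\fA)'\cap\cB=\mathbb C1$ by
Remark~\ref{structure}. A $C^*$-extreme map into $M_n$ with this
property is pure \cite{FM}: it dominates no completely positive maps
except its own multiples. Here, by Proposition~\ref{RN}, the completely
positive maps into $\cB$ dominated by $\phi$ are parametrized by the
positive contractions of a factor of type III$_1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Arv67} W.~Arveson, \emph{Analyticity in operator algebras},
Amer. J. Math. \textbf{89} (1967), 578--642.

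\bibitem{Arv69} W.~Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta
Math. \textbf{123} (1969), 141--224.

\bibitem{Arv74} W.~Arveson, \emph{On groups of automorphisms of
operator algebras}, J. Funct. Anal. \textbf{15} (1974), 217--243.

\bibitem{BBK} T.~Banerjee, B.~V.~R. Bhat and M.~Kumar,
\emph{$C^*$-extreme points of positive operator valued measures and
unital completely positive maps}, Comm. Math. Phys. \textbf{388}
(2021), 1235--1280.

\bibitem{BK} B.~V.~R. Bhat and M.~Kumar, \emph{$C^*$-extreme maps and
nests}, J. Funct. Anal. \textbf{282} (2022), 109397.

\bibitem{CT} A.~Connes and M.~Takesaki, \emph{The flow of weights on
factors of type III}, T\^ohoku Math. J. \textbf{29} (1977), 473--575.

\bibitem{Eff} E.~G. Effros, \emph{Transformation groups and
$C^*$-algebras}, Ann. of Math. \textbf{81} (1965), 38--55.

\bibitem{Fan} K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci.
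U.S.A. \textbf{39} (1953), 42--47.

\bibitem{FM} D.~R. Farenick and P.~B. Morenz, \emph{$C^*$-extreme
points in the generalised state spaces of a $C^*$-algebra}, Trans.
Amer. Math. Soc. \textbf{349} (1997), 1725--1748.

\bibitem{FZ} D.~R. Farenick and H.~Zhou, \emph{The structure of
$C^*$-extreme points in spaces of completely positive linear maps on
$C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{126} (1998),
1467--1477.

\bibitem{GMR} D.~Giannakis, M.~Montgomery and T.~Russell,
\emph{$C^*$-extreme maps and $*$-homomorphisms from $C(X)$ to finite
von Neumann algebras}, arXiv:2609.22685 (2026).

\bibitem{Gregg} M.~C. Gregg, \emph{On $C^*$-extreme maps and
$*$-homomorphisms of a commutative $C^*$-algebra}, Integral Equations
Operator Theory \textbf{63} (2009), 337--349.

\bibitem{Haa79} U.~Haagerup, \emph{$L^p$-spaces associated with an
arbitrary von Neumann algebra}, Colloq. Internat. CNRS \textbf{274},
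CNRS, Paris, 1979, 175--184.

\bibitem{Haa87} U.~Haagerup, \emph{Connes' bicentralizer problem and
uniqueness of the injective factor of type III$_1$}, Acta Math.
\textbf{158} (1987), 95--148.

\bibitem{HM} C.~Houdayer and A.~Marrakchi, \emph{The classification of
flows on II$_1$ factors and Connes' bicentralizer problem},
arXiv:2609.11462 (2026).

\bibitem{LM} R.~I. Loebl and P.~S. Muhly, \emph{Analyticity and flows
in von Neumann algebras}, J. Funct. Anal. \textbf{29} (1978), 214--252.

\bibitem{LP} R.~I. Loebl and V.~I. Paulsen, \emph{Some remarks on
$C^*$-convexity}, Linear Algebra Appl. \textbf{35} (1981), 63--78.

\bibitem{Mar} A.~Marrakchi, \emph{Kadison's problem for type III
subfactors and the bicentralizer conjecture}, Invent. Math.
\textbf{239} (2025), 79--163; arXiv:2308.15163.

\bibitem{MV} A.~Marrakchi and S.~Vaes, \emph{Ergodic states on type
III$_1$ factors and ergodic actions}, J. Reine Angew. Math.
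\textbf{809} (2024), 247--260.

\bibitem{OAI} OpenAI, \emph{Bounded recovery for modular spectral
averages}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Tak} M.~Takesaki, \emph{Theory of Operator Algebras II},
Springer, Berlin, 2003.

\end{thebibliography}

\end{document}
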